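# The optimal modulus of continuity of spectral edges in a bounded magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We perturb a Hamiltonian by a bounded, non-constant magnetic field of strength $b$. We prove that its spectral edges and gap edges have modulus of continuity
$$|b|\sqrt{\frac{\log(1/|b|)}{\log\log(1/|b|)}},$$
and that this modulus is optimal. This holds for magnetic pseudodifferential operators, for generalized Harper operators, and for the ground state energy of magnetic Schrödinger operators. It improves the bound $|b|\log(1/|b|)$ of Nenciu and Cornean–Purice, and disproves Nenciu's conjecture that the edges are Lipschitz.

## 1. Introduction

Let $d\ge2$ and let $A$ be a smooth real vector potential on $\mathbb R^d$ with bounded field $B=\operatorname{curl}A=(\partial_jA_k-\partial_kA_j)_{jk}$. Put
$$\varphi(x,y)=\int_{[y,x]}A. \tag{1.1}$$
For $B\in BC^\infty$ and $A$ in the transverse gauge, Cornean, Garde, Støttrup and Sørensen [CGSS] study
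$$\operatorname{Op}(a_b)f(x)=(2\pi)^{-d}\iint e^{i\xi\cdot(x-y)}e^{ib\varphi(x,y)}a(x,y,\xi)f(y)\,dy\,d\xi,\qquad b\in[0,b_{\max}]. \tag{1.2}$$
Here $a(x,y,\xi)=\overline{a(y,x,\xi)}$, and $a$ and all its derivatives are $O(\langle x-y\rangle^{M_0})$ for one fixed $M_0$. Their main theorem has three parts:

1. $\operatorname{Op}(a_b)$ is unitarily equivalent to a Hofstadter-like matrix.
2. Its spectrum is $\frac12$-Hölder in $b$. This exponent is optimal.
3. **If $B$ is constant**, its spectral edges and the edges of its open gaps are Lipschitz in $b$.

### Previously known results

For constant fields, Lipschitz continuity of edges goes back to Bellissard [Be]; see also [Co].

For general bounded fields, Nenciu [Ne] proved the modulus $|b|\log(1/|b|)$ for generalized Harper operators on $\mathbb Z^2$. He conjectured that the logarithm can be removed (see also [Co, §1.1]). Cornean and Purice [CP] proved the same modulus for integral operators on $\mathbb R^d$ and for some classes of magnetic pseudodifferential operators. They removed the logarithm for constant and for slowly varying fields.

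To my knowledge, no better general bound and no non-Lipschitz example were known.

### New results

Set
$$\kappa(R)=\Big(\frac{\log R}{\log\log R}\Big)^{1/2}\quad(R\ge16),\qquad \omega(b)=|b|\,\kappa(1/|b|),\qquad\omega(0)=0 .$$
The function $\kappa$ is increasing and larger than $1$. A *gap* is a bounded component of the complement of the spectrum in $\mathbb R$.

Our first theorem is the sharp form of part 3 above for arbitrary fields.

**Theorem 1.** (i) For every family (1.2) there are $C,b_*>0$ such that the following holds for $|b-b'|\le b_*$. The minima of the spectra of $\operatorname{Op}(a_b)$ and $\operatorname{Op}(a_{b'})$ differ by at most $C\omega(b-b')$, and so do the maxima. If $\operatorname{Op}(a_b)$ has a gap $(e_-,e_+)$ of width $W$ and $\delta:=C\omega(b-b')/W\le W/4$, then $\operatorname{Op}(a_{b'})$ has a gap $(e'_-,e'_+)$ with $|e'_\pm-e_\pm|\le\delta$.

(ii) For every $d\ge2$ there are a family (1.2) and $c>0$ such that the minimum $E(b)$ of the spectrum satisfies $E(b)\le E(0)-c\,\omega(b)$ for all small $b>0$. The same can happen for the edge of an open gap.

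The upper bound holds more generally. Let $\mathbb X=\mathbb R^d$ or $\mathbb Z^d$. Let $K(x,y)=K(y,x)^*$ be a measurable kernel on $\mathbb X$, with values in the bounded operators on a separable Hilbert space, such that
$$\|K\|_*:=\sup_x\int_{\mathbb X}\langle x-y\rangle^2\|K(x,y)\|\,dy<\infty .$$
Let $H_b=H_b[K]$ have kernel $e^{ib\varphi(x,y)}K(x,y)$. We assume either that $\varphi$ is given by (1.1) with $|B|\le B_*$, or, as in [Ne], that $\mathbb X=\mathbb Z^d$ and $\varphi$ is any real antisymmetric function with
$$|F(x,y,z)|\le B_*\operatorname{area}(x,y,z),\qquad F(x,y,z):=\varphi(x,y)+\varphi(y,z)+\varphi(z,x). \tag{1.3}$$
By Stokes' theorem, (1.3) also holds in the first case.

**Theorem 2.** There are $C,b_*>0$, depending only on $d$ and $B_*$, such that the following holds for $|b-b'|\le b_*$.

(a) $|\inf\sigma(H_b)-\inf\sigma(H_{b'})|\le C\|K\|_*\,\omega(b-b')$, and likewise for the supremum.

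(b) If $H_b$ has a gap $(e_-,e_+)$ of width $W$ and $\delta:=C\|K\|_*^2\,\omega(b-b')/W\le W/4$, then $H_{b'}$ has a gap $(e_-',e_+')$ with $|e_\pm'-e_\pm|\le\delta$.

(c) Let $|B|\le B_*$, let $A_0\in L^2_{\rm loc}$, and let $V\in L^1_{\rm loc}$ be bounded below. Let $E(b)$ be the infimum, over normalized $u\in C_c^\infty(\mathbb R^d)$, of
$$\mathfrak q_b(u)=\int|(\nabla-iA_0-ibA)u|^2+V|u|^2 . \tag{1.4}$$
Then $|E(b)-E(b')|\le C(1+E(b)-\inf V)^{1/2}\,\omega(b-b')$.

The lattice analogue of (1.4) is
$$\mathfrak q_b(u)=\sum_{e=(p,q)}\big|u_q-e^{i(\vartheta_e+bA_e)}u_p\big|^2+\sum_pV_p|u_p|^2,\qquad A_e=\varphi(q,p). \tag{1.5}$$
The first sum runs over the nearest-neighbour edges of $\mathbb Z^d$, each with a fixed orientation. For bounded $V$, this is the form of an operator $H_b[K]$.

**Theorem 3.** Let $d\ge2$. There are forms (1.4) with $A_0,V,B\in BC^\infty$, and forms (1.5) with $V$ bounded and $B\in BC^\infty$, whose ground state energies satisfy
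$$E(0)=0,\qquad -C\omega(b)\le E(b)\le-c\,\omega(b)\quad\text{for all small }|b|,$$
with $c,C>0$. In particular, Nenciu's conjecture is false.

### Methods and credit

The upper bound compares $H_0$ with $H_b$ by tensoring with a field of unit vectors. Comparisons of this kind underlie [Be, Co, CP]. The new ingredient is a field of optimal size. We construct it by an iteration in the spirit of Nash [Na], carried out on shrinking complex tubes as in KAM theory. Gaps are treated through $(H-E)^2$, following the use of quadratic polynomials in [BB].

The lower bound is inspired by the obstruction of Burago–Kleiner [BK] and McMullen [Mc] to solving $\det\nabla f=B$ with bi-Lipschitz $f$. Takáč [Ta] extended it to sums of Jacobians of Lipschitz maps. Lemma 8 below is an explicit, quantitative, weighted dual form of that phenomenon.

Apart from textbook facts, the only result used without proof is [CGSS, Theorem 1.1(1)]. It is stated in Section 6 and is needed only for Theorem 1.

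## 2. Maps with prescribed symplectic area

We write $|\cdot|$ for the Euclidean norm of vectors and tensors, and $P:G=\sum P_{jk}G_{jk}$. For $X=(X',X'')\in\mathbb R^{2d}$ put $JX=(-X'',X')$ and $[X,Y]=JX\cdot Y$. Both products are extended complex bilinearly. For $f:\mathbb R^d\to\mathbb R^{2d}$ let
$$(g_f)_{jk}=\partial_jf\cdot\partial_kf,\qquad(\beta_f)_{jk}=[\partial_jf,\partial_kf].$$
Then
$$\beta_f=\tfrac12\operatorname{curl}[f,\nabla f],\qquad \beta_{f+h}=\beta_f+\operatorname{curl}[h,\nabla f]+\tfrac12\operatorname{curl}[h,\nabla h]. \tag{2.1}$$
Unless stated otherwise, constants in this section depend only on $d$.

**Proposition 4.** Let $R$ be large and let $A\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ satisfy $|A|\le R$ and $|\operatorname{curl}A|\le1$. There are smooth maps $f:\mathbb R^d\to\mathbb R^{2d}$ and $r:\mathbb R^d\to\mathbb R^d$ with
$$\beta_f=\operatorname{curl}(A+r),\qquad|r|\le C,\qquad|\nabla f|^2\le C\kappa(R).$$

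We will realize $\varepsilon B$ by an almost isometric map, working from large scales to small ones. Each step reduces the scale by the factor $\varepsilon^{-1/8}$ and increases $|g_f-I|^2$ by only $O(\varepsilon^2)$. About $\varepsilon^{-2}$ steps are therefore possible, which gives $\log R\asymp\varepsilon^{-2}\log(1/\varepsilon)$.

### 2.1. Preliminaries

Let $T_s=\{z\in\mathbb C^d:|\operatorname{Im}z|<s\}$. Let $\mathcal O_s$ consist of the holomorphic maps on $T_s$ that are real on $\mathbb R^d$. Write $\|u\|_s=\sup_{T_s}|u|$ and $\|u\|_0=\sup_{\mathbb R^d}|u|$. We use Cauchy's estimate $\|\nabla^ku\|_{s'}\le C_k(s-s')^{-k}\|u\|_s$ freely.

The Gaussian $\theta_s(z)=(2\pi s^2)^{-d/2}e^{-z\cdot z/2s^2}$ satisfies
$$\int\theta_s(z-y)\,dy=1,\qquad\int|\nabla^k\theta_s(z-y)|\,dy\le C_ks^{-k}\qquad(z\in T_{4s}). \tag{2.2}$$
Also $\int|\theta_s(z-y)|\,dy\le e^{1/2}<2$ for $z\in T_s$.

Let $B=\operatorname{curl}A$ and $B_s=\theta_s*B$. Average the identity
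$$A_k(x)-A_k(x-y)=\int_0^1\sum_jy_jB_{jk}(x-ty)\,dt+\partial_k\int_0^1y\cdot A(x-ty)\,dt$$
against $\theta_s(y)$. This gives a smooth vector field $c_s$ with
$$B-B_s=\operatorname{curl}c_s,\qquad\|c_s\|_0\le Cs. \tag{2.3}$$

For a real symmetric matrix $P$, let $Q=(P^2)^{1/2}$ and $S=\operatorname{sgn}P$, with $\operatorname{sgn}0=1$. For real vector-valued $u$ define the pointwise seminorms
$$|\nabla u|_Q^2=\sum Q_{jk}\,\partial_ju\cdot\partial_ku,\qquad|\nabla^2u|_Q^2=\sum Q_{ij}Q_{kl}\,\partial_i\partial_ku\cdot\partial_j\partial_lu .$$
Since $P\le Q$ and $P=Q^{1/2}SQ^{1/2}$,
$$\sum P_{jk}\,\partial_ju\cdot\partial_ku\le|\nabla u|_Q^2,\qquad|P:\nabla^2u|\le\sqrt d\,|\nabla^2u|_Q. \tag{2.4}$$
For two such matrices, with orthonormal eigenpairs $(p_i,e_i)$ and $(p_j',e_j')$,
$$|Q-Q'|^2=\sum_{i,j}(|p_i|-|p'_j|)^2(e_i\cdot e_j')^2\le|P-P'|^2. \tag{2.5}$$

### 2.2. A gauge adapted to a matrix field

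**Lemma 5.** Let $\lambda\ge8$ and let $\alpha\in\mathcal O_{4/\lambda}$ be a vector field with $\|\alpha\|_{4/\lambda}+\|\operatorname{curl}\alpha\|_{4/\lambda}\le C_0$. Let $P$ be a real symmetric matrix field on $\mathbb R^d$ with $|P|\le1$ and $\operatorname{Lip}P\le\lambda^{-4}$. Then there are vector fields $v,w\in\mathcal O_{3/\lambda}$ with
$$\operatorname{curl}v=\operatorname{curl}\alpha,\qquad\|v\|_{3/\lambda}\le C,\qquad\|w\|_{3/\lambda}\le C\lambda, \tag{2.6}$$
and, on $\mathbb R^d$,
$$|\nabla^2v|_Q\le C\lambda,\qquad|\nabla v|_Q^2+P:\nabla w\le C. \tag{2.7}$$
Here $C$ depends only on $d$ and $C_0$.

**Proof.** *Step 1: constant $P$.* Put $\nabla_Q=Q^{1/2}\nabla$, $\Delta_Q=Q:\nabla^2$, and
$$G_tu(z)=\int\theta_{\sqrt{2t}}(y)\,u(z+Q^{1/2}y)\,dy,\qquad\mathcal R=\int_0^\infty e^{-t}G_t\,dt .$$
On bounded elements of $\mathcal O_{4/\lambda}$, the operator $\mathcal R$ commutes with derivatives and inverts $1-\Delta_Q$, even if $Q$ is singular.

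Integration by parts in $y$ gives $\|\nabla_Q^kG_tu\|_{4/\lambda}\le C_kt^{-k/2}\|u\|_{4/\lambda}$. Cauchy's estimate gives $\|\nabla_Q^kG_tu\|_0\le C_k\lambda^k\|u\|_{4/\lambda}$. For $k=2,3$ we have $\int_0^\infty e^{-t}\min(\lambda,t^{-1/2})^k\,dt\le C\lambda$. Hence
$$\|\mathcal Ru\|_{4/\lambda}+\|\nabla_Q\mathcal Ru\|_{4/\lambda}\le C\|u\|_{4/\lambda},\qquad\|\nabla_Q^2\mathcal Ru\|_0+\|\nabla_Q^3\mathcal Ru\|_0\le C\lambda\|u\|_{4/\lambda}. \tag{2.8}$$

Let $\Phi=\operatorname{curl}\alpha$, $\chi=\sum Q_{jk}\partial_j\mathcal R\alpha_k$ and $v=\alpha+\nabla\chi$. Writing $\alpha=(1-\Delta_Q)\mathcal R\alpha$, we find
$$v_m=\mathcal R\alpha_m-\sum_{j,k}Q_{jk}\partial_j\mathcal R\Phi_{km}. \tag{2.9}$$
By (2.8), $\|\chi\|_{4/\lambda}+\|v\|_{4/\lambda}\le C$, and $|\nabla^2v|_Q\le C\lambda$ on $\mathbb R^d$.

Put $Y_k=\sum_mv_m(\partial_kv_m-\Phi_{km})$, so that $\|Y\|_{3/\lambda}\le C\lambda$. By (2.9), $\Delta_Qv_m-\sum Q_{jk}\partial_j\Phi_{km}=v_m-\alpha_m$. Thus, on $\mathbb R^d$,
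$$Q:\nabla Y=|\nabla v|_Q^2-\sum_{j,k,m}Q_{jk}\,\partial_jv_m\,\Phi_{km}+v\cdot(v-\alpha)\ge\tfrac12|\nabla v|_Q^2-C .$$
Take $w=-2SY$. Since $PS=Q$, we have $P:\nabla w=-2Q:\nabla Y$, and (2.7) follows.

*Step 2: variable $P$.* Let $\chi^y,v^y,w^y$ be the objects of Step 1 for the constant matrix $P(y)$. They depend measurably on $y$. With $L=\lambda^2$ set
$$\chi(z)=\int\theta_L(z-y)\chi^y(z)\,dy,\qquad v=\alpha+\nabla\chi,\qquad w(z)=\int\theta_L(z-y)w^y(z)\,dy .$$
Then
$$v(z)=\int\theta_L(z-y)v^y(z)\,dy+\int\nabla\theta_L(z-y)\chi^y(z)\,dy,$$
and (2.6) follows from (2.2).

Fix $x\in\mathbb R^d$ and let $\mathbb E$ denote integration against the probability measure $\theta_L(x-y)\,dy$. By (2.2) and Cauchy's estimate, at the point $x$,
$$\nabla v=\mathbb E\nabla v^y+O(\lambda^{-1}),\qquad\nabla^2v=\mathbb E\nabla^2v^y+O(1),\qquad\nabla w=\mathbb E\nabla w^y+O(\lambda^{-1}).$$
Moreover $|\nabla v^y|\le C\lambda$ and $|\nabla^2v^y|+|\nabla w^y|\le C\lambda^2$. Step 1, (2.5) and $\operatorname{Lip}P\le\lambda^{-4}$ therefore give
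$$|\nabla v^y|^2_{Q(x)}+P(x):\nabla w^y\le C\Big(1+\frac{|x-y|}L\Big),\qquad|\nabla^2v^y|^2_{Q(x)}\le C\lambda^2\Big(1+\frac{|x-y|}L\Big).$$
Since $\mathbb E|x-y|\le CL$, Jensen's inequality yields (2.7). ∎

### 2.3. The iteration

Let $\varepsilon=\lambda^{-8}$ and let $M$ be a constant to be fixed. Call $f\in\mathcal O_\ell$, with values in $\mathbb C^{2d}$, *$(\ell,\delta)$-good* if the following hold, where $P=g_f-I$ and $Q=(P^2)^{1/2}$:

- **(G1)** $|P|^2\le\delta$ on $\mathbb R^d$.
- **(G2)** $\|\nabla^2f\|_\ell\le\varepsilon\lambda^2/\ell$.
- **(G3)** $|\nabla^2f|_Q\le M\varepsilon/\ell$ on $\mathbb R^d$.
- **(G4)** $\beta_f=\varepsilon(B_\ell-\operatorname{curl}\eta)$ for some $\eta\in\mathcal O_\ell$ with $\|\eta\|_\ell\le\ell$.

**Lemma 6.** There are $M,C_1,\lambda_0\ge1$, depending only on $d$, with the following property. If $\lambda\ge\lambda_0$, $\delta\le1/16$, and an $(\ell,\delta)$-good map exists, then an $(\ell/\lambda,\delta+C_1\varepsilon^2)$-good map exists.

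**Proof.** We use only $|B|\le1$. Applying the scaling $u\mapsto u(\ell\,\cdot)/\ell$ to $f,\eta,A$, we may therefore assume $\ell=1$. Below, constants $C$ do not depend on $M$, and $\lambda$ is large.

*Construction.* By (G1), (G2) and (G4),
$$\|\nabla f\|_1\le C,\qquad\|\nabla g_f\|_1\le C\varepsilon\lambda^2\le\lambda^{-4},\qquad\|\beta_f\|_{1/2}\le C\varepsilon .$$
Let $s^2=1-\lambda^{-2}$ and $\alpha=\eta+\theta_{1/\lambda}*c_s$. Then
$$\operatorname{curl}\alpha=\operatorname{curl}\eta+B_{1/\lambda}-B_1 .$$
By (2.2) and (2.3), Lemma 5 applies to $\alpha$ and $P$ with $C_0=C_0(d)$. Let $v,w$ be the resulting fields.

Define the $2d\times2d$ matrix $\mathcal E(z)$ by $\mathcal EX=\big((X\cdot\partial_jf)_j,([X,\partial_jf])_j\big)$. Then
$$\mathcal E\mathcal E^T=\begin{pmatrix}g_f&\beta_f\\-\beta_f&g_f\end{pmatrix}$$
is within $1/2$ of the identity in operator norm on $T_{1/2}$. Consequently $\|\mathcal E^{-1}\|_{1/2}\le C$, and $\mathcal E^{-1}$ has operator norm at most $\sqrt2$ on $\mathbb R^d$. By (G2),
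$$\|\nabla\mathcal E^{-1}\|_{1/2}+\|\nabla^2\mathcal E^{-1}\|_0\le C\varepsilon\lambda^2 .$$
Set
$$h=\mathcal E^{-1}(\varepsilon^2w,\varepsilon v),\qquad f'=f+h .$$
Thus $h\cdot\partial_jf=\varepsilon^2w_j$ and $[h,\partial_jf]=\varepsilon v_j$. By (2.6),
$$\|\nabla^kh\|_{1/\lambda}\le C\varepsilon\lambda^k\qquad(k=0,1,2), \tag{2.10}$$
and on $\mathbb R^d$,
$$\nabla^kh=\varepsilon\,\mathcal E^{-1}(0,\nabla^kv)+O(\varepsilon^2\lambda^{k+1})\qquad(k=1,2). \tag{2.11}$$

*Condition (G2).* We have $\|\nabla^2f'\|_{1/\lambda}\le C\varepsilon\lambda^2\le\varepsilon\lambda^3$.

*Condition (G4).* By (2.1), $\beta_{f'}=\varepsilon(B_{1/\lambda}-\operatorname{curl}\eta')$ with $\eta'=-[h,\nabla h]/(2\varepsilon)$. By (2.10), $\|\eta'\|_{1/\lambda}\le C\varepsilon\lambda\le1/\lambda$.

*Condition (G1).* Let $P'=g_{f'}-I$. Differentiating $h\cdot\partial_kf=\varepsilon^2w_k$ gives
$$(P'-P)_{jk}=\varepsilon^2(\partial_jw_k+\partial_kw_j)-2h\cdot\partial_j\partial_kf+\partial_jh\cdot\partial_kh .$$
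Hence $|P'-P|\le C\varepsilon^2\lambda^2$. By (2.11), $|\nabla h|_Q^2\le2\varepsilon^2|\nabla v|_Q^2+C\varepsilon^3\lambda^3$. Using (2.4), (G3) and (2.7), we obtain
$$P:(P'-P)\le2\varepsilon^2\big(P:\nabla w+|\nabla v|_Q^2\big)+CM\varepsilon^2+C\varepsilon^3\lambda^3\le C(1+M)\varepsilon^2 .$$
Therefore
$$|P'|^2=|P|^2+2P:(P'-P)+|P'-P|^2\le\delta+C(1+M)\varepsilon^2 .$$

*Condition (G3).* By (2.5), (2.11) and (2.7),
$$|\nabla^2f'|_{Q'}\le|\nabla^2f|_Q+|\nabla^2h|_Q+C|Q'-Q|^{1/2}|\nabla^2f'|\le M\varepsilon+C_2\varepsilon\lambda ,$$
where $C_2\ge1$ does not depend on $M$. With $M=2C_2$, the right side is at most $M\varepsilon\lambda$. This fixes $M$, and then $C_1$. ∎

**Proof of Proposition 4.** Choose $\varepsilon^{-2}=640\,C_1\kappa(R)^2$, $\lambda=\varepsilon^{-1/8}$ and $n=\lceil\log(2R)/\log\lambda\rceil$. For large $R$ we have $\lambda\ge\lambda_0$ and $\log\lambda\ge\frac1{32}\log\log R$. Hence $n\le40\kappa(R)^2$ and $nC_1\varepsilon^2\le1/16$.

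The map $z\mapsto(z,0)$ is $(\lambda^n,0)$-good, with $\eta=\theta_{\lambda^n}*A$. Applying Lemma 6 $n$ times gives a $(1,1/16)$-good map $\tilde f$. It satisfies $|\nabla\tilde f|^2\le2d$ and, by (2.3),
$$\beta_{\tilde f}=\varepsilon\operatorname{curl}(A-c_1-\tilde\eta),\qquad|\tilde\eta|\le1 .$$
Take $f=\varepsilon^{-1/2}\tilde f$ and $r=-c_1-\tilde\eta$. ∎

## 3. Proof of Theorem 2

Inner products are antilinear in the first variable. Constants depend only on $d$ and $B_*$.

**Proposition 7.** Let $A$ be smooth with $|\operatorname{curl}A|\le B_*$, let $b\ne0$ be small, and put $D=\nabla-ibA$. There is a smooth map $u$ from $\mathbb R^d$ to the unit sphere of a separable Hilbert space with
$$\|Du\|^2\le C\omega(b),\qquad|\langle u,Du\rangle|\le C|b|\qquad\text{at every point.}$$

**Proof.** Changing the sign of $A$, we may assume $b>0$. Let $R=b^{-1/2}$. For $\nu\in R\mathbb Z^d$ let $U_\nu$ be the ball of radius $dR$ about $\nu$. Choose real $\chi_\nu\in C_c^\infty(U_\nu)$ with $\sum\chi_\nu^2=1$ and $\sum|\nabla\chi_\nu|^2\le Cb$.

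The transverse gauge potential of $B$ centred at $\nu$ is bounded by $B_*|x-\nu|$. Cut it off between the radii $dR$ and $2dR$. The result is bounded by $CR$, and its curl is bounded by $C$ and equals $B$ on $U_\nu$. Apply Proposition 4 to a constant multiple of it. This gives $f_\nu,r_\nu$ with
$$\beta_{f_\nu}=\operatorname{curl}(A+r_\nu)\ \text{ on }U_\nu,\qquad|r_\nu|\le C,\qquad|\nabla f_\nu|^2\le C\kappa(R).$$
By (2.1), $A+r_\nu-\frac12[f_\nu,\nabla f_\nu]=\nabla\gamma_\nu$ on $U_\nu$ for some real $\gamma_\nu$.

The coherent states $\Psi_X(t)=\pi^{-d/4}\exp\big(iX''\cdot(t-X'/2)-|t-X'|^2/2\big)$ are unit vectors in $L^2(\mathbb R^d)$. They satisfy
$$d\Psi_X=\tfrac i2[X,dX]\,\Psi_X+(t-X')\cdot(dX'+i\,dX'')\,\Psi_X .$$
The last term is orthogonal to $\Psi_X$ and has squared norm $|dX|^2/2$. So $u_\nu=e^{ib\gamma_\nu}\Psi_{\sqrt b f_\nu}$ satisfies, on $U_\nu$,
$$\langle u_\nu,Du_\nu\rangle=ibr_\nu,\qquad\|Du_\nu\|^2=\tfrac b2|\nabla f_\nu|^2+b^2|r_\nu|^2\le C\omega(b).$$
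Take $u=\bigoplus_\nu\chi_\nu u_\nu$ and use $\sum\chi_\nu\nabla\chi_\nu=0$. ∎

Multiplying $K$ by $e^{ib_0\varphi}$ does not change $\|K\|_*$. In (c), $b_0A$ can be absorbed into $A_0$. So in each estimate below we may take either of the two parameters to be $0$.

**Proof of (a).** First let $\varphi$ be given by (1.1). Put $x_t=y+t(x-y)$ and $v(t)=e^{-ib\varphi(x_t,y)}u(x_t)$. Then $v'(t)=e^{-ib\varphi(x_t,y)}(x-y)\cdot Du(x_t)$, and
$$\langle v(0),v(1)\rangle-1=\int_0^1\big(\langle v(t),v'(t)\rangle+\langle v(0)-v(t),v'(t)\rangle\big)\,dt .$$
Proposition 7 and complex conjugation give
$$\big|e^{ib\varphi(x,y)}\langle u(x),u(y)\rangle-1\big|\le C\omega(b)\langle x-y\rangle^2. \tag{3.1}$$

The map $(\mathcal I\psi)(x)=\psi(x)\otimes u(x)$ is an isometry. The operator $\mathcal I^*(H_b\otimes1)\mathcal I$ has kernel $e^{ib\varphi(x,y)}\langle u(x),u(y)\rangle K(x,y)$. By (3.1) and Schur's test, it is within $C\|K\|_*\omega(b)$ of $H_0$. Hence
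$$\inf\sigma(H_b)\le\inf\sigma(H_0)+C\|K\|_*\omega(b).$$
Exchanging the two parameters gives the reverse bound. Replacing $K$ by $-K$ treats the supremum.

Now let $\varphi$ be a general lattice phase satisfying (1.3). Choose $\tau\in C_c^\infty(\mathbb R^d)$ whose integer translates $\tau_p$ satisfy $\sum_p\tau_p=1$ and $\tau_p(q)=\delta_{pq}$. Put $A=\sum_{p,q}\varphi(p,q)\tau_q\nabla\tau_p$. For every $y\in\mathbb Z^d$,
$$A=\nabla\sum_p\varphi(p,y)\tau_p+\sum_{p,q}F(p,q,y)\,\tau_q\nabla\tau_p .$$
At a point $x$, the last sum and its gradient are $O(\langle x-y\rangle)$. Choosing $y$ near $x$ shows that $|\operatorname{curl}A|\le C$. Integrating shows that
$$\Big|\int_{[y,x]}A-\varphi(x,y)\Big|\le C\langle x-y\rangle^2\qquad(x,y\in\mathbb Z^d).$$
So replacing $\varphi$ by the phase of $A$ changes $H_b$ by at most $C|b|\|K\|_*$, and the first case applies.

**Proof of (b).** For $|E|\le\|K\|_*$ let $K^E$ be the kernel of $H_0^2-2EH_0$. Then $\|K^E\|_*\le C\|K\|_*^2$. Since $|F(x,y,z)|\le B_*|x-y||y-z|$, Schur's test gives
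$$\big\|(H_b-E)^2-H_b[K^E]-E^2\big\|\le C|b|\,\|K\|_*^2 .$$
Apply (a) to $K^E$. For general $b,b'$ we obtain
$$\big|\operatorname{dist}(E,\sigma(H_b))^2-\operatorname{dist}(E,\sigma(H_{b'}))^2\big|\le\delta_0:=C\|K\|_*^2\,\omega(b-b'). \tag{3.2}$$

Suppose $\delta:=4\delta_0/W\le W/4$. Taking $E$ to be the midpoint of the gap shows that $\sigma(H_{b'})$ misses $(e_-+\delta/2,\,e_+-\delta/2)$. Taking $E=e_-+W/4$ gives a point of $\sigma(H_{b'})$ within $W/4+\delta$ of $E$. That point must lie in $[e_--\delta,\,e_-+\delta/2]$. The argument at $e_+$ is the same.

**Proof of (c).** Let $u_n$ be the components of $u$ in an orthonormal basis, and let $\psi\in C_c^\infty$ be normalized. Then
$$E(b)\le\sum_n\mathfrak q_b(\psi u_n)=\mathfrak q_0(\psi)+2\operatorname{Re}\int\psi\,\overline{(\nabla-iA_0)\psi}\cdot\langle u,Du\rangle+\int|\psi|^2\|Du\|^2 .$$
Since $\|(\nabla-iA_0)\psi\|_2^2\le\mathfrak q_0(\psi)-\inf V$, it follows that
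$$E(b)\le E(0)+C|b|\,(E(0)-\inf V)^{1/2}+C\omega(b).$$
Use as base point whichever of $b,b'$ has the smaller energy. ∎

## 4. A weighted Jacobian inequality

In this section $d=2$, the coordinates are $(x,y)$, and curls are scalars. Constants do not depend on the integer $k\ge1$.

Put $N=4k$ and define the $1$-periodic sets and weights
$$E_n=\{y\in\mathbb R:\lfloor N^jy\rfloor\text{ is even for }1\le j\le n\},\qquad\mu_n=2^n1_{E_n},\qquad\rho=\mu_k+\frac1k\sum_{n=0}^{k-1}\mu_n ,$$
with $E_0=\mathbb R$. Each $\mu_n$ has mean $1$.

Fix a smooth $1$-periodic function $\zeta$ with $0\le\zeta\le1$ that vanishes near $\mathbb Z$ and equals $1$ on $[\frac14,\frac34]$. Define the smooth periodic functions
$$m_n=\cos(2\pi N^nx)\,\zeta(N^ny)\,\mu_n(y),\qquad m=\frac1{\sqrt k}\sum_{n=0}^{k-1}m_n,$$
$$B=\sum_{n=0}^{k-1}\cos(2\pi N^nx)\,\zeta(N^{n+1}y)\,1_{E_n\setminus E_{n+1}}(y).$$
The terms of $B$ have disjoint supports, so $|B|\le1$. By orthogonality in $x$,
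$$\operatorname{mean}(mB)=\frac1{2\sqrt k}\sum_{n=0}^{k-1}2^n\int_{[0,1]\cap(E_n\setminus E_{n+1})}\zeta(N^ny)\,\zeta(N^{n+1}y)\,dy\ \ge\ \frac{\sqrt k}{16}. \tag{4.1}$$
Indeed, since $4$ divides $N$, both factors equal $1$ on a subset of the domain of integration of measure $2^{-n}/8$.

For complex-valued $f$ let $\mathcal Jf=\operatorname{Im}(\overline{f_x}f_y)=\frac12\operatorname{curl}\operatorname{Im}(\bar f\nabla f)$.

**Lemma 8.** For every compactly supported Lipschitz $f:\mathbb R^2\to\mathbb C$,
$$\Big|\int m\,\mathcal Jf\Big|\le C\int\rho\,|\nabla f|^2 .$$

**Proof.** By density we may assume $f\in C_c^\infty$. Write $\mathcal D=\int\rho|\nabla f|^2$ and $\|g\|_{(n)}^2=\int|g|^2\mu_n(y)\,dx\,dy$. Let $\Pi_n$ be the Fourier projection in $x$ onto $|\xi|\ge\pi N^n$. It commutes with derivatives and is orthogonal for each of these norms.

Let $g=f-\Pi_nf$. By Plancherel's theorem in $x$, $\int m_n\mathcal Jg=0$. Also
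$$\mathcal Jf-\mathcal Jg=\tfrac12\operatorname{curl}\operatorname{Im}\big(\overline{\Pi_nf}\,\nabla(f+g)\big).$$
Integrating by parts and using $|\nabla m_n|\le CN^n\mu_n$, we get
$$\Big|\int m_n\mathcal Jf\Big|\le CN^n\|\Pi_nf\|_{(n)}\|\nabla f\|_{(n)}. \tag{4.2}$$

For $n<k$ and each interval $I=N^{-n-1}[2j,2j+2)$, we have $\int_I\mu_n=\int_I\mu_k$. For $y,y'\in I$ and smooth $h$,
$$|h(y)|^2\le2|h(y')|^2+2|I|\int_I|h'|^2 .$$
Integrate in $y$ against $\mu_n$, which is constant on $I$, and average in $y'$ against $\mu_k$. Take $h=\Pi_nf(x,\cdot)$, sum over the intervals $I\subset E_n$, and integrate in $x$. This yields
$$N^{2n}\|\Pi_nf\|_{(n)}^2\le2N^{2n}\|\Pi_nf\|_{(k)}^2+8N^{-2}\|f_y\|_{(n)}^2 .$$

Now $\sum_{n:\,\pi N^n\le|\xi|}N^{2n}\le C\xi^2$ and $\sum_{n<k}\|\nabla f\|_{(n)}^2\le k\mathcal D$. Therefore
$$\sum_{n<k}N^{2n}\|\Pi_nf\|_{(n)}^2\le C\|f_x\|_{(k)}^2+8kN^{-2}\mathcal D\le C\mathcal D .$$
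Summing (4.2) with the Cauchy–Schwarz inequality gives $\sum_{n<k}\big|\int m_n\mathcal Jf\big|\le C\sqrt k\,\mathcal D$. ∎

**Rescaling.** From now on, replace $m,\rho,B$ by their dilates by the factor $R_k=N^k$, so that they have period $R_k$. Lemma 8 and (4.1) are unchanged. The weight $\rho$ is now constant on the unit intervals $[j,j+1)$, and
$$|\nabla^jB|\le C_j,\qquad|\nabla^jm|\le C_j\,k^{-1/2}N^{-1}\,k\rho\le C_j\rho\qquad(j\ge1).$$
The potential $A=(0,\int_0^xB(x',y)\,dx')$ is periodic, with $\operatorname{curl}A=B$ and $|A|\le R_k$.

Define $\psi(y)>0$ by $\psi^2=\rho*(c_0e^{-\langle\cdot\rangle})$, where the convolution kernel has integral $1$. Then
$$\operatorname{mean}(\psi^2)=2,\qquad\rho\le C\psi^2,\qquad|\nabla^j\psi|\le C_j\psi,\qquad|\nabla^jm|\le C_j\psi^2\quad(j\ge1). \tag{4.3}$$
In particular, the values of $\psi$ at points a bounded distance apart are comparable.

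## 5. Proof of Theorem 3

It suffices to treat $d=2$. In higher dimensions one adds the free Laplacian in the remaining variables.

Let $t=\pm t_0$, where $t_0>0$ is a small absolute constant. For each $k$ and each sign we first construct a periodic form with two properties:

- **(P1)** $\mathfrak q_0\ge0$.
- **(P2)** If $bt>0$ and $|b|\le R_k^{-2}$, then the $\mathfrak q_b$-energy per unit area of the periodic function $\psi$ is at most $-t_0|b|\sqrt k/8+C|b|$.

### 5.1. The periodic continuous model

Set
$$\mathbf j=t(-m_y,m_x),\qquad A_0=\mathbf j/\psi^2,\qquad V=\Delta\psi/\psi-|A_0|^2 .$$
By (4.3), $A_0$, $V$ and all their derivatives are bounded uniformly in $k$. Integration by parts gives
$$\mathfrak q_b(\psi f)=\int\psi^2\big(|(\nabla-iA_0-ibA)f|^2-|A_0|^2|f|^2\big),\qquad\int\mathbf j\cdot Z=-t\int m\operatorname{curl}Z .$$
These identities hold for compactly supported $f$ and $Z$. They also hold over a period cell for periodic $f$ and $Z$.

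At $b=0$,
$$\mathfrak q_0(\psi f)=\int\psi^2|\nabla f|^2+4t\int m\,\mathcal Jf .$$
For small $t_0$ this is nonnegative by Lemma 8 and (4.3), which proves (P1).

For $f=1$, the energy per unit area is
$$-2bt\operatorname{mean}(mB)+b^2\operatorname{mean}(\psi^2|A|^2).$$
So (P2) follows from (4.1) and $|A|\le R_k$.

### 5.2. The periodic lattice model

Let $m_S$ be the mean of $m$ over a unit lattice square $S$. For an oriented edge $e=(p,q)$ put $j_e=t(m_{S_r}-m_{S_l})$, where $S_r$ and $S_l$ are the squares to its right and left. For an antisymmetric edge function $Z$,
$$\sum_ej_eZ_e=-t\sum_Sm_S\sum_{e\in\partial S}Z_e, \tag{5.1}$$
where $\partial S$ is oriented counterclockwise. This holds for finitely supported $Z$, and over a period cell for periodic $Z$.

By (4.3), $|j_e|\le Ct_0\psi_p\psi_q$. For small $t_0$ we can therefore define $\vartheta_e\in[-\pi/3,\pi/3]$ and $V$ by
$$\sin\vartheta_e=\frac{j_e}{\psi_p\psi_q},\qquad V_p=-4+\sum_{|q-p|=1}\frac{\psi_q}{\psi_p}\cos\vartheta_{(p,q)} .$$
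The potential $V$ is bounded uniformly in $k$.

Let $f$ be finitely supported and let $\tilde f$ be its bilinear interpolation. Then $\int_e\operatorname{Im}(\bar{\tilde f}\,d\tilde f)=\operatorname{Im}(\bar f_pf_q)$. Expanding (1.5) and using (5.1) and Stokes' theorem, we get
$$\mathfrak q_0(\psi f)=\sum_e\psi_p\psi_q\cos\vartheta_e\,|f_p-f_q|^2+4t\sum_Sm_S\int_S\mathcal J\tilde f .$$
On $S$ we have $|m-m_S|\le C\psi^2$. By Lemma 8, the last sum is therefore at most
$$C\int\psi^2|\nabla\tilde f|^2\le C\sum_e\psi_p\psi_q|f_p-f_q|^2$$
in absolute value. This proves (P1) for small $t_0$.

The energy of $\psi$ in one period cell is
$$2\sum_e\psi_p\psi_q\big(\cos\vartheta_e-\cos(\vartheta_e+bA_e)\big)\le2b\sum_ej_eA_e+b^2\sum_e\psi_p\psi_qA_e^2 .$$
By (5.1), $\sum_ej_eA_e=-t\sum_Sm_S\int_SB$. Replacing $m_S$ by $m$ here costs $O(1)$ per unit area. So (4.1) gives (P2).

### 5.3. One operator for all scales

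The following argument applies to both models. Index them by $\iota=(k,\pm)$, with $k\ge k_0$ large.

Cut off $\psi$ in a unit neighbourhood of a square made of $L^2$ period cells. For fixed $k$, the boundary contributions to the energy and to the squared norm are $O(L)$, uniformly in $|b|\le1$. Taking $L$ large and using (P2), we obtain a compactly supported normalized $u_\iota$ with
$$\mathfrak q_b^\iota(u_\iota)\le-c|b|\sqrt k\qquad\text{whenever }\pm b\in[R_{k+1}^{-2},R_k^{-2}]. \tag{5.2}$$

Let $D_\iota$ be a disc containing the $2$-neighbourhood of $\operatorname{supp}u_\iota$. Translate the models by integer vectors so that these discs are at mutual distance at least $20$. Choose smooth real functions $\chi_0,\chi_\iota$, with uniformly bounded derivatives of each order, such that:

- $\chi_0^2+\sum_\iota\chi_\iota^2=1$;
- $\chi_\iota=1$ on $D_\iota$, and $\chi_\iota$ is supported within distance $1$ of $D_\iota$.

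Using further uniform cutoffs, choose $B$ and $A_0$ (or $\vartheta$) that agree with the data of model $\iota$ within distance $3$ of $D_\iota$, with $B,A_0\in BC^\infty$ and $|B|\le1$. Let $A$ be any smooth potential of $B$. Finally put $V=\sum_\iota\chi_\iota^2V^\iota+\Gamma$, where
$$\Gamma=\sum_\nu|\nabla\chi_\nu|^2\qquad\text{or}\qquad\Gamma_p=\frac12\sum_{|q-p|=1}\sum_\nu(\chi_\nu(p)-\chi_\nu(q))^2$$
in the continuous and lattice cases respectively. Here $\nu$ runs over $0$ and all $\iota$. Then $V$ is bounded, and it lies in $BC^\infty$ in the continuous case.

Let $\mathfrak t$ be the kinetic part of $\mathfrak q_0$. Expanding the squares gives the IMS inequality
$$\sum_\nu\mathfrak t(\chi_\nu u)\le\mathfrak t(u)+\langle u,\Gamma u\rangle .$$
By (P1), $\mathfrak q_0(u)\ge\sum_\iota\mathfrak q_0^\iota(\chi_\iota u)\ge0$. Hence $E(0)\ge0$.

Given a small $b\neq0$, choose $\iota$ so that (5.2) applies. On $D_\iota$, the difference $A-A^\iota$ is a gradient. A gauge transform of $u_\iota$ therefore shows that $E(b)\le-c|b|\sqrt k$. Since $R_k=(4k)^k$,
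$$\kappa(1/|b|)\le\kappa(R_{k+1}^2)\le C\sqrt k .$$
Thus $E(b)\le-c\,\omega(b)$. Theorem 2 now gives $E(0)=0$ and $E(b)\ge-C\omega(b)$.

The lattice example has a bounded nearest-neighbour kernel, and its phase satisfies (1.3) with $B_*=1$. It therefore belongs to the class of [Ne]. Since $\omega(b)/|b|\to\infty$, its lower spectral edge is not Lipschitz. Changing the sign of the kernel gives the same conclusion for the upper edge. ∎

## 6. Proof of Theorem 1

Let $\Omega=(-\frac12,\frac12)^d$. Define the unitary $U_b:L^2(\mathbb R^d)\to\ell^2(\mathbb Z^d;L^2(\Omega))$ by
$$(U_bf)_p(x)=e^{-ib\varphi(x+p,p)}f(x+p).$$

**(i)** Theorem 1.1(1) of [CGSS] states that $\operatorname{Op}(a_b)$ is bounded and that $U_b\operatorname{Op}(a_b)U_b^*=H_b[K^b]$, where for every $n$ and all $b,b'\in[0,b_{\max}]$,
$$\|K^b(p,q)\|\le C_n\langle p-q\rangle^{-n},\qquad\|K^b(p,q)-K^{b'}(p,q)\|\le C_n\langle p-q\rangle^{-n}|b-b'| .$$
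Hence $\sup_b\|K^b\|_*<\infty$ and $\|H_{b'}[K^{b'}]-H_{b'}[K^b]\|\le C|b-b'|$.

Theorem 2(a), applied to $K^b$, gives the claim about the extreme edges. Estimate (3.2) also survives a norm perturbation of size $C|b-b'|$, with a larger constant. The argument following (3.2) then gives the claim about gaps.

**(ii)** Let $H_b[K]$ be the lattice example of Theorem 3, with $A$ in the transverse gauge. Fix a real $g\in C_c^\infty(\Omega)$ with $\|g\|_2=1$. For $s=\pm1$ put
$$\mathcal K(x,y)=\sum_{p,q}\big(K(p,q)+s\delta_{pq}\big)\,g(x-p)\,g(y-q).$$
This kernel is Hermitian, is bounded with all its derivatives, and is supported in $|x-y|\le1+\sqrt d$.

Choose a real even $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the ball of that radius. Let $\hat\chi(\xi)=\int e^{-i\xi\cdot x}\chi(x)\,dx$ and set $a(x,y,\xi)=\mathcal K(x,y)\hat\chi(\xi)$. This symbol is admissible in (1.2), and $\operatorname{Op}(a_b)$ has kernel $e^{ib\varphi}\mathcal K$.

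For $x\in p+\Omega$, $y\in q+\Omega$ and $|p-q|\le1$, (1.3) gives
$$\varphi(p,x)+\varphi(x,y)+\varphi(y,q)=\varphi(p,q)+O(1).$$
Hence
$$\big\|U_b\operatorname{Op}(a_b)U_b^*-(H_b[K]+s)\otimes|g\rangle\langle g|\big\|\le C|b| .$$
The second operator has spectrum $\{0\}\cup(\sigma(H_b[K])+s)$, and $|b|=o(\omega(b))$. By Theorem 3, the choice $s=-1$ proves the claim for the minimum of the spectrum. The choice $s=1$ proves it for the upper edge of the gap that equals $(0,1)$ at $b=0$. ∎
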